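# A short proof of the Badanin–Korotyaev asymptotics for periodic fourth order operators

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained proof of the theorem of Badanin and Korotyaev on the high energy spectrum of $\partial^4+\partial p\,\partial+q$ with periodic coefficients. The hypotheses and error terms are the original ones. Periodic eigenvalues, antiperiodic eigenvalues and resonances all come from one formula, the discriminant of a real-linear map of the plane. The proof also shows that, for all coefficients, only finitely many resonances are non-real.

## 1. The theorem

Let $p,q$ be real and 1-periodic on $\mathbb R$, with $p,p',q\in L^1_{\rm loc}$. Let $H=\partial^4+\partial p\,\partial+q$ be the self-adjoint operator in $L^2(\mathbb R)$. The shift $S:y(t)\mapsto y(t+1)$ acts on the solutions of
$$y''''+(py')'+qy=\lambda y. \tag{1}$$
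Its matrix $M(\lambda)$ in the coordinates $(y,y',y'',y''')(0)$ is entire, and real on $\mathbb R$. Its eigenvalues are the *multipliers*.

For two solutions $y,f$, the non-degenerate skew form $y'''f-y''f'+y'f''-yf'''+p(y'f-yf')$ is independent of $t$. So $S$ is symplectic, and
$$\det(M-\tau I)=(\tau^2-2\Delta_1\tau+1)(\tau^2-2\Delta_2\tau+1).$$
Here $\Delta_1,\Delta_2$ are the branches of the *Lyapunov function*. Define the entire functions
$$
\begin{aligned}
T&=\tfrac14\operatorname{tr}M=\tfrac12(\Delta_1+\Delta_2),\\
\rho&=\tfrac1{16}\big(2\operatorname{tr}M^2-(\operatorname{tr}M)^2+8\big)=\tfrac14(\Delta_1-\Delta_2)^2,\\
D_\pm&=\tfrac14\det(M\mp I)=(\Delta_1\mp1)(\Delta_2\mp1)=(T\mp1)^2-\rho .
\end{aligned}\tag{2}
$$

Zeros are counted with multiplicity and numbered as in [1].

- The zeros of $D_+$ are the periodic eigenvalues $\lambda_0^+\le\lambda_2^-\le\lambda_2^+\le\cdots$.
- The zeros of $D_-$ are the antiperiodic eigenvalues $\lambda_1^-\le\lambda_1^+\le\lambda_3^-\le\cdots$.
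- The zeros of $\rho$ are the *resonances*. The largest real one is $r_0^-$. The others form pairs $r_n^\pm$, $n\ge1$, numbered from right to left. Each pair is either complex conjugate or real with $r_n^-\le r_n^+$.

Put $p_0=\int_0^1p\,dt$ and $\widehat{p'_n}=\int_0^1p'(t)e^{-2\pi int}dt$.

**Theorem 1.** *Statements (a) and (b) hold for all sufficiently large $n$.*

**(a)** *We have $\lambda_{n-1}^+<\lambda_n^-$. Between these points one branch of the Lyapunov function exceeds 1. The other is real analytic, has non-zero derivative and takes values in $(-1,1)$. The interval $\sigma_n=[\lambda_{n-1}^+,\lambda_n^-]$ is a spectral band of multiplicity 2, and $(\lambda_n^-,\lambda_n^+)$, if non-empty, is a gap.*

**(b)** *The resonances $r_n^\pm$ are real, and*
$$\lambda_n^\pm=(\pi n)^4-p_0(\pi n)^2\pm\tfrac12\pi n|\widehat{p'_n}|+O(1),$$
$$r_n^\pm=-4(\pi n)^4+2p_0(\pi n)^2\pm\sqrt2\,\pi n|\widehat{p'_n}|+O(1).$$

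**(c)** *If $|\widehat{p'_n}|\ge n^{-\alpha}$ for some $\alpha\in(0,1)$ and all large $n$, then there are infinitely many gaps and their lengths tend to infinity.*

**(d)** *Any two of the three sequences (periodic eigenvalues, antiperiodic eigenvalues, resonances) determine the third and the spectrum $\sigma(H)$.*

### Previous results

Apart from the reality of $r_n^\pm$, this is the main theorem of Badanin and Korotyaev [1, Theorem 1.3]. They treated $p=0$ earlier in [2]. In [3] they treated all even orders with $L^1$ coefficients; for order four the remainder there is $O(n)$. The large resonances were shown to be real for special classes of $p$, namely under a lower bound on Fourier coefficients, in the journal version of [1] and in [3].

The shortest treatment of the eigenvalues that I know is [4], which obtains a further term. It assumes $p''\in L^1$, takes the rough asymptotics and the numbering from [1], and does not treat resonances. Polyakov [5] studies periodic and antiperiodic eigenvalues by the method of similar operators.

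The proofs in [1–4] follow one scheme. A Birkhoff fundamental system is constructed from integral equations. The matrix $M$ is conjugated to the product of a diagonal exponential and a bounded matrix, and the entries of the latter are expanded. A $4\times4$ determinant is then analysed in successive approximations. In [1] the resonances need a second, separate calculation.

### What is new

The proof below needs no Birkhoff solutions, no iteration series and no expansion of a determinant. It rests on three short lemmas.

1. One explicit substitution makes (1) nearly diagonal.
2. Gershgorin's argument locates the four multipliers.
3. For real $\lambda$ of either sign, the shift has a real invariant plane, on which it is a multiple of $c\mapsto Ac+B\bar c$. The two multipliers on this plane coincide exactly when $\operatorname{Im}A=\pm|B|$.

The intermediate value theorem then gives both formulas in (b) at once and shows that both signs occur. It also gives the reality of the large resonances for all $p,q$, which appears to be new.

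The first lemma is a Liouville–Green step; a matrix version is used in [4]. The third uses Perron's device of integrating from $\pm\infty$. Reduction to two dimensions has a precedent in McKean's transformation for third order operators (see [6]). The theorems of Rouché and Hadamard are applied as in [1, 2]. No result of [1–6] is used.

Section 6 is not needed for Theorem 1. It gives a short proof of the small-coefficient theorem of [1], with a corrected constant. The low energy labelling of bands in [1, Theorem 1.2] is neither used nor reproved.

## 2. Floquet theory

We use the classical Floquet–Bloch decomposition (see [7, §XIII.7] and [8, §XIII.16]). The operator $H$ is unitarily equivalent to the direct integral, over $k\in(-\pi,\pi]$, of the self-adjoint operators $H(k)$ on $[0,1]$ with boundary conditions $y^{(l)}(1)=e^{ik}y^{(l)}(0)$, $0\le l\le3$. Its spectrum is the union of their spectra.

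A number $\lambda$ is an eigenvalue of $H(k)$ exactly when $\Delta_\nu(\lambda)=\cos k$ for some $\nu$. Hence the zeros of $D_\pm$ are real, and
$$\sigma(H)=\{\lambda:\ \Delta_1(\lambda)\in[-1,1]\ \text{ or }\ \Delta_2(\lambda)\in[-1,1]\}. \tag{3}$$

Let $J$ be an open real interval on which $\rho>0$ and $D_+D_-\ne0$. The branches $T\pm\sqrt\rho$ are distinct and real analytic on $J$. Suppose that $d$ of them lie in $(-1,1)$. Each of these has non-zero derivative. Otherwise it would take a value $\cos k$ at a non-real $\lambda$, and $H(k)$ would have a non-real eigenvalue.

So the eigenvalues of $H(k)$ in $J$ are simple and lie on the $2d$ curves $k=\pm\arccos\Delta_\nu(\lambda)$, along which $dk/d\lambda\ne0$. Changing variables from $k$ to $\lambda$ in the direct integral gives:
$$\text{the spectrum of } H \text{ in } J \text{ is absolutely continuous of multiplicity } 2d. \tag{4}$$

## 3. The multipliers

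Let $z=|\lambda|^{1/4}$ be large. We index the coordinates of $\mathbb C^4$ by the four roots of $w^4=\lambda$, denoted by $v$ or $w$, and we use the maximum norm. Constants depend only on a bound for the $L^1(0,1)$ norms of $p,p',q$. Put $g=1+|p'|+|q|$.

**Lemma 1.** *An invertible 1-periodic linear substitution $(y,y',y'',y''')\mapsto x$ turns (1) into*
$$x_w'=\mu_wx_w+(Rx)_w,\qquad \mu_w=w-\frac{p_0}{4w}, \tag{5}$$
*where*
$$R_{wv}=\gamma_{wv}\,p'+O(gz^{-3}),\qquad \gamma_{wv}=\frac{w^2-2wv-v^2}{16wv^3}.$$
*In particular $\eta:=\int_0^1\|R\|\,dt=O(z^{-2})$. If $\lambda$ and $y$ are real, then $x_{\bar w}=\overline{x_w}$.*

*Proof.* The function $m=w-p(t)/(4w)$ satisfies $m^4+pm^2=\lambda+O(1)$. Dividing the polynomial $X^4+pX^2-\lambda$ by $X-m$ suggests the variable
$$u_w=y'''+my''+(m^2+p)y'+(m^3+pm)y .$$
The coefficient of $y^{(l)}$ is $w^{3-l}(1+O(z^{-2}))$. Inverting the discrete Fourier transform on four points, we get
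$$y^{(l)}=\tfrac14\sum_v v^{l-3}\big(1+O(z^{-2})\big)u_v,\qquad 0\le l\le3. \tag{6}$$
By (1),
$$u_w'-mu_w=m'y''+2mm'y'+\big[(m^3+pm)'+\lambda-m^4-pm^2-q\big]y .$$
Here $m'=-p'/(4w)$, and the square bracket equals $wp'/4+O(g)$. By (6), the right side is
$$\frac{p'}{4w}\,(w^2y-2wy'-y'')+O(gz^{-3}|u|)=p'\sum_v\gamma_{wv}u_v+O(gz^{-3}|u|).$$
Finally put
$$x_w=u_w\exp\Big(\frac1{4w}\int_0^t(p-p_0)\,ds\Big).$$
The exponential is periodic and equals $1+O(z^{-1})$. It replaces $m$ by $\mu_w$ and changes the other coefficients by $O(gz^{-3})$. The conjugation symmetry is clear from the formulas. ∎

**Lemma 2.** *The multipliers can be labelled so that $\tau_w=e^w(1+O(z^{-1}))$.*

*Proof.* The system (5) has the same multipliers as (1). Replace $R$ by $sR$, where $0\le s\le1$. For a multiplier $\tau=e^\zeta$, take a solution $e^{\zeta t}f(t)$ with $f$ periodic and $\max|f|=|f_w(t_0)|=1$. Then
$$f_w'=\beta f_w+s(Rf)_w,\qquad \beta=\mu_w-\zeta .$$
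If $\operatorname{Re}\beta\le0$, variation of constants on $[t_0-1,t_0]$ gives $|1-e^\beta|\le\eta$. If $\operatorname{Re}\beta>0$, the same formula on $[t_0,t_0+1]$ gives $|1-e^{-\beta}|\le\eta$. So every multiplier lies in one of the four discs $|\tau e^{-\mu_w}-1|\le2\eta$.

At $s=0$ the multipliers are the centres $e^{\mu_w}=e^w(1+O(z^{-1}))$. By continuity in $s$, each connected component of the union of the discs contains as many multipliers as centres. Any two points of one component have ratio $1+O(\eta)$. ∎

### Counting zeros

For $p=q=0$ the multipliers are $e^w$, and
$$D_\pm^0=(\cosh w\mp1)(\cos w\mp1),\qquad \rho^0=\sin^2\frac{(1+i)w}2\,\sin^2\frac{(1-i)w}2 .$$
As functions of $\lambda$, both $D_+^0$ and $\rho^0$ have a simple zero at $0$. All other zeros are double. They are $(\pi n)^4$ for $D_+^0$ with $n$ even, $(\pi n)^4$ for $D_-^0$ with $n$ odd, and $-4(\pi n)^4$ for $\rho^0$. We claim that
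$$\frac{D_\pm}{D_\pm^0}=1+O(n^{-1})\ \text{ on } z=\pi(n+\tfrac12),\qquad \frac{\rho}{\rho^0}=1+O(n^{-1})\ \text{ on } z=\sqrt2\,\pi(n+\tfrac12). \tag{7}$$

On the first circle every $w$ is at distance at least $\pi/2$ from $\pi i\mathbb Z$. So Lemma 2 gives $\tau_w\mp1=(e^w\mp1)(1+O(z^{-1}))$, and we multiply over $w$.

On the second circle the numbers $\zeta=(1\pm i)w/2$ are at distance at least $\pi/2$ from $\pi\mathbb Z$, so $e^{|\operatorname{Im}\zeta|}=O(|\sin\zeta|)$. The two values of $|\operatorname{Im}\zeta|$ add up to $h=\max_v\operatorname{Re}v$. Hence $e^{2h}=O(|\rho^0|)$. Lemma 2 and the trace formula in (2) give $\rho-\rho^0=O(e^{2h}/z)$. This proves (7).

Write $F_1=D_+D_-$ and $F_2=\rho$. Rouché's theorem gives, for $j=1,2$ and large $n$:
$$F_j\text{ has exactly }2n+1\text{ zeros in the disc } z<\sqrt j\,\pi(n+\tfrac12). \tag{8}$$
So $F_j$ has exactly two zeros in the $n$-th annulus $|z/\sqrt j-\pi n|<\pi/2$.

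By Lemma 2, $D_\pm$ have no large negative zeros. Counting the zeros of $D_+$ and $D_-$ separately by (7), we see that the two zeros of $F_1$ in the $n$-th annulus are $\lambda_n^\pm$.

## 4. The invariant plane

Now let $\lambda$ be real. We treat both signs together, using a large parameter $\kappa>0$ and one distinguished root $w$:
$$j=1:\quad\lambda=\kappa^4,\ \ w=i\kappa;\qquad\qquad j=2:\quad\lambda=-4\kappa^4,\ \ w=(1+i)\kappa .$$
In both cases $|w|^2=j\kappa^2$ and $|\lambda|=j^2\kappa^4$. Write
$$\mu_w=\ell+i\theta,\qquad\text{so that}\qquad\theta=\kappa+\frac{p_0}{4j\kappa}.$$

**Lemma 3.** *The product $\tau_w\tau_{\bar w}$ is real, and*
$$(\tau_w-\tau_{\bar w})^2=4e^{2\ell}(b^2-a^2),$$
*where $a\in\mathbb R$ and $b\ge0$ are continuous in $\kappa$ and satisfy*
$$a=\sin\theta+O(\kappa^{-3}),\qquad b=\frac1{8\sqrt j\,\kappa^2}\Big|\int_0^1p'(t)e^{-2i\theta t}dt\Big|+O(\kappa^{-3}).$$

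*Proof.* The real parts of the two roots $v\ne w,\bar w$ differ from $\operatorname{Re}w$ by at least $\kappa$. By Lemma 2, the pair $\tau_w,\tau_{\bar w}$ is separated in modulus from the other multipliers. Since $M$ is real, the spectral subspace of this pair is spanned by a plane $E$ of real solutions. This plane is $S$-invariant and depends continuously on $\kappa$.

For $y\in E$ put $c=x_w(0)$ and $\xi(t)=e^{-\ell t}x(t)$. The eigenvalues of $e^{-\ell}S$ on $E$ have modulus $1+O(\kappa^{-1})$. Therefore
$$K:=\sup_{t\in\mathbb R}e^{-|t|}|\xi(t)|<\infty .$$
Define $\xi^0$ by $\xi^0_w=ce^{i\theta t}$, $\xi^0_{\bar w}=\bar ce^{-i\theta t}$, and $\xi^0_v=0$ for the other two roots. By (5),
$$\xi_v(t)=\xi_v^0(t)+\int_{t_v}^te^{(\mu_v-\ell)(t-s)}(R\xi)_v(s)\,ds. \tag{9}$$
Here $t_w=t_{\bar w}=0$. For the other two roots we have $\pm(\operatorname{Re}\mu_v-\ell)\ge2$, and we take $t_v=\pm\infty$ accordingly. There is no boundary term at infinity because $K<\infty$.

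In every case, on the range of integration,
$$\big|e^{(\mu_v-\ell)(t-s)}\big|\,e^{|s|}\le e^{|t|}e^{-|t-s|}.$$
Since $R$ is periodic and $\sum_{l\ge0}e^{-l}<2$, formula (9) gives
$$|\xi(t)-\xi^0(t)|\le2\eta Ke^{|t|}.$$
Hence $K\le|c|+2\eta K$, so $K\le2|c|$. It follows that $y\mapsto c$ is a real-linear isomorphism $E\to\mathbb C$, and that $\xi=\xi^0+O(\eta|c|)$ on $[0,1]$.

Insert this estimate in (9), with $v=w$ and $t=1$. Using Lemma 1 and $\int_0^1p'=0$, we get
$$\xi_w(1)=e^{i\theta}\Big(c+\bar c\,\gamma_{w\bar w}\int_0^1p'(s)e^{-2i\theta s}ds\Big)+O(\kappa^{-3}|c|).$$
In the coordinate $c$, the map $e^{-\ell}S$ is $c\mapsto\xi_w(1)$. It is real-linear, so it has the form $c\mapsto Ac+B\bar c$, with $A,B$ continuous in $\kappa$. Its trace is $2\operatorname{Re}A$ and its determinant is $|A|^2-|B|^2$. So the product of its eigenvalues is real, and their squared difference is
$$4\big(|B|^2-(\operatorname{Im}A)^2\big).$$
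Take $a=\operatorname{Im}A$ and $b=|B|$. Their asymptotics follow from the formula for $\xi_w(1)$, since $|\gamma_{w\bar w}|=1/(8\sqrt j\,\kappa^2)$ for both choices of $w$. ∎

## 5. Proof of Theorem 1

**Step 1. For large $\kappa$, $F_j(\lambda)$ is a positive multiple of $b^2-a^2$.**

Let $j=1$. The only large multiplier is $\tau_\kappa=e^\kappa(1+O(\kappa^{-1}))$, so it is real. It gives a branch $\Delta_1>1$ that tends to $+\infty$. The multipliers $\tau_w,\tau_{\bar w}$ are then the roots of $\tau^2-2\Delta_2\tau+1$. The branch $\Delta_2$ is real and bounded, so $\rho>0$. Moreover
$$F_1=(\Delta_1^2-1)(\Delta_2^2-1),\qquad 4(\Delta_2^2-1)=(\tau_w-\tau_{\bar w})^2 .$$

Let $j=2$. Both $\tau_w$ and $\tau_{\bar w}$ are large, so they belong to different branches. Hence
$$16F_2=(\tau_w-\tau_{\bar w})^2\Big(1-\frac1{\tau_w\tau_{\bar w}}\Big)^2 .$$
In both cases Lemma 3 gives the claim.

**Step 2. The zeros are real, and both signs occur.**

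Let $n$ be large and $|\kappa-\pi n|\le\pi/2$. Then
$$\tilde a:=(-1)^na=\sin(\theta-\pi n)+O(n^{-3}),\qquad b=O(n^{-2}).$$
So $\tilde a<-b$ at the left end of this interval and $\tilde a>b$ at the right end. Thus $F_j$ is negative at both ends and vanishes somewhere between them. Let $\kappa_-\le\kappa_+$ be its first and last zeros. By continuity,
$$\tilde a=-b\ \text{ at }\kappa_-,\qquad \tilde a=b\ \text{ at }\kappa_+ . \tag{10}$$

If $\kappa_-=\kappa_+$, then $F_j$ does not change sign there, so this zero is at least double. In either case $\kappa_\pm$ account for both zeros of $F_j$ in the $n$-th annulus. If $\kappa_-<\kappa_+$, both zeros are therefore simple, and $F_j>0$ between them.

For $j=1$ we get $\lambda_n^\pm=\kappa_\pm^4$. For $j=2$ we have shown that all resonances outside a large disc are real and negative. They lie to the left of all the others, so (8) gives $r_n^\pm=-4\kappa_\mp^4$.

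**Step 3. Proof of (a).**

By Step 2, $F_1<0$ on the non-empty interval $(\lambda_{n-1}^+,\lambda_n^-)$, and $F_1>0$ on $(\lambda_n^-,\lambda_n^+)$. By Step 1, $\Delta_1>1$ and $\rho>0$ on both intervals. Thus $|\Delta_2|<1$ on the first and $|\Delta_2|>1$ on the second. Section 2 now gives (a).

**Step 4. Proof of (b) and (c).**

At $\kappa=\kappa_\pm$, formula (10) reads $\sin(\theta-\pi n)=\pm b+O(n^{-3})$. Hence $\theta=\pi n+O(n^{-2})$ and $\kappa=\pi n+O(n^{-1})$. The integral in Lemma 3 is then $\widehat{p'_n}+O(n^{-2})$, and so
$$\theta=\pi n\pm\frac{|\widehat{p'_n}|}{8\sqrt j\,(\pi n)^2}+O(n^{-3}).$$
By the definition of $\theta$, we have $\theta^4=\kappa^4+p_0\kappa^2/j+O(1)$. Therefore
$$j^2\kappa_\pm^4=j^2(\pi n)^4-jp_0(\pi n)^2\pm\tfrac12\,j^{3/2}\pi n|\widehat{p'_n}|+O(1).$$
For $j=1$ the left side is $\lambda_n^\pm$, and for $j=2$ it is $-r_n^\mp$. This proves (b). In particular $\lambda_n^+-\lambda_n^-=\pi n|\widehat{p'_n}|+O(1)$, which proves (c).

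**Step 5. Proof of (d).**

By Lemma 2, the entire functions $D_+,D_-,\rho$ have order at most $1/4$. By Hadamard's theorem, each is determined by its zeros up to a constant factor. Formula (7) fixes that factor.

Now use (2). Given $D_+$ and $D_-$, we have $T=(D_--D_+)/4$ and $\rho=(T-1)^2-D_+$. Given $\rho$ and one of $D_\pm$, we know $(T\mp1)^2=D_\pm+\rho$. This determines the entire function $T\mp1$ up to sign, and the sign is fixed because $T\to+\infty$ as $\lambda\to+\infty$.

In each case we know $T$ and $\rho$. These determine $D_\pm$ by (2) and $\sigma(H)$ by (3). ∎

## 6. Supplement: small coefficients

**Theorem 2** (compare [1, Theorem 1.4]). *Let $H_\varepsilon=\partial^4+\varepsilon\,\partial p\,\partial$, where $p=\sum_{n\ne0}p_ne^{2\pi int}$ is not identically zero. Put $Q=\sum_{n\neq0}|p_n|^2/(2\pi n)^2$. For small $\varepsilon$, the functions $D_+$ and $\rho$ have simple zeros near $0$. These are real analytic in $\varepsilon$ and satisfy*
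$$\lambda_0^+(\varepsilon)=0,\qquad r_0^-(\varepsilon)=-\tfrac14Q^2\varepsilon^4+O(\varepsilon^5).$$
*For small real $\varepsilon\ne0$, the spectrum has multiplicity 4 on $(r_0^-,\lambda_0^+)$, and the rest of the spectrum has multiplicity 2.*

The arXiv version of [1] has the coefficient $4$ in place of $\frac14$. The factor $\frac14$ in front of the trace is missing from the second order term in its Lemma 2.1(ii).

*Proof.* The functions (2) are entire in $(\lambda,\varepsilon)$. At $\varepsilon=0$ we have $D_+=-\lambda/4+O(\lambda^2)$ and $\rho=\lambda/4+O(\lambda^2)$. The implicit function theorem gives the two zeros. Since $y=1$ is a periodic solution at $\lambda=0$, we have $\lambda_0^+=0$.

At $\lambda=0$ the equation says that $y'''+\varepsilon py'$ is constant. The shift preserves the chain of spaces
$$\{\text{constants}\}\subset\{y:\ y'''+\varepsilon py'=0\}\subset\{\text{all solutions}\}.$$
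It acts trivially on the first space and on the last quotient. On the middle quotient it is the monodromy of $u''+\varepsilon pu=0$, where $u=y'$. Two Picard iterations give the trace of this monodromy:
$$2+\varepsilon^2\int_0^1\!\!\int_0^tp(t)p(s)(t-s)(1-t+s)\,ds\,dt+O(\varepsilon^3)=2-Q\varepsilon^2+O(\varepsilon^3).$$
Here we used $t(1-t)=\frac16-2\sum_{n\ne0}e^{2\pi int}/(2\pi n)^2$ on $[0,1]$. Thus
$$T(0)=1-\tfrac14Q\varepsilon^2+O(\varepsilon^3),\qquad \rho(0)=(T(0)-1)^2=\tfrac1{16}Q^2\varepsilon^4+O(\varepsilon^5).$$
Since $\partial_\lambda\rho=\frac14+O(|\lambda|+|\varepsilon|)$, the formula for $r_0^-$ follows.

On $(r_0^-,0)$ we have $\rho>0$, $D_+>0$ and $T<1$, and both branches are close to 1. So both lie in $(-1,1)$, and (4) gives multiplicity 4.

Conversely, multiplicity 4 requires $\rho\ge0$, $D_+\ge0$ and $T\le1$. Fix a small $\delta>0$ and let $\varepsilon$ be small enough.

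- In $[-\delta,\delta]$, the first two conditions hold only on $[r_0^-,0]$.
- On $[\delta,\infty)$ we have $T>1$. For large $\lambda$ this follows from Lemma 2, uniformly in $|\varepsilon|\le1$. On the remaining compact interval it follows by continuity from the case $\varepsilon=0$, where $T=\sum_{l\ge0}\lambda^l/(4l)!$.
- There is no spectrum below $-\delta$, because $\|y'\|^2\le\|y\|\,\|y''\|$ gives $H_\varepsilon\ge-\frac14\varepsilon^2\max p^2$.

So the rest of the spectrum has multiplicity 2. ∎

## References

1. A. Badanin, E. Korotyaev, *Spectral estimates for periodic fourth order operators*, arXiv:0808.0588. Journal version: St. Petersburg Math. J. **22** (2011), 703–736. Theorem numbers refer to the arXiv version.
2. A. Badanin, E. Korotyaev, *Spectral asymptotics for periodic fourth order operators*, Int. Math. Res. Not. (2005); arXiv:math/0507298.
3. A. Badanin, E. Korotyaev, *Even order periodic operators on the real line*, Int. Math. Res. Not. (2012); arXiv:1010.1223.
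4. A. Badanin, E. Korotyaev, *Sharp eigenvalue asymptotics for fourth order operators on the circle*, J. Math. Anal. Appl. **417** (2014); arXiv:1309.3447.
5. D. M. Polyakov, *Spectral analysis of a fourth order differential operator with periodic and antiperiodic boundary conditions*, St. Petersburg Math. J. **27** (2016), 789–811.
6. A. Badanin, E. Korotyaev, *McKean's transformation for 3-rd order operators*, arXiv:2406.09668.
7. N. Dunford, J. T. Schwartz, *Linear Operators, Part II*, Interscience, 1963.
8. M. Reed, B. Simon, *Methods of Modern Mathematical Physics IV: Analysis of Operators*, Academic Press, 1978.
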